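\documentclass[twoside,11pt,reqno]{amsart}
\usepackage[top=1.1in,bottom=1.1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mL}{\mathbb L}
\newcommand{\tL}{\widetilde{\mathbb L}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\sF}{\mathscr F}
\newcommand{\cL}{\mathcal L}
\newcommand{\rI}{\mathrm I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[A short proof of strong solvability for critical SDEs]{SDEs with critical time dependent drifts: a short proof of strong solvability}
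\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of R\"ockner and Zhao on strong solutions of stochastic differential equations with drifts in critical Lebesgue spaces. One $L^2$ energy inequality controls both the densities and the Jacobians of the smooth approximations. The variation of constants formula then bounds the distance from a solution to a smooth approximation by the distance between their drifts. This gives strong existence and conditional pathwise uniqueness together, without Malliavin calculus, compactness on Wiener space, maximal regularity or weak well-posedness. As an application, the solution depends on the drift in a locally Lipschitz way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$, and let $W$ be a $d$-dimensional Brownian motion relative to a complete filtered probability space $(\Omega,\sF,\{\sF_t\}_{t\in[0,T]},\bP)$. We study the stochastic differential equation (SDE)
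\begin{equation}\label{SDE}
X^x_{s,t}=x+\int_s^t b(\tau,X^x_{s,\tau})\dd\tau+W_t-W_s,\qquad 0\le s\le t\le T,\quad x\in\R^d,
\end{equation}
with a Borel drift in the critical Ladyzhenskaya--Prodi--Serrin (LPS) class
\begin{equation}\label{LPS}
b\in \mL^{p_1}_{q_1}(T):=L^{q_1}([0,T];L^{p_1}(\R^d)),\qquad \frac d{p_1}+\frac 2{q_1}=1 .
\end{equation}
R\"ockner and Zhao \cite{RZ21} showed that this equation is strongly solvable from every starting point. Our aim is to derive their theorem from an integration by parts and a classical formula for ordinary differential equations.

\subsection{Main result}
A \emph{weak solution} starting from $(s,x)$ is a continuous adapted process $Y$, defined together with $W$ on some filtered space as above, such that almost surely $\int_s^T|b(\tau,Y_\tau)|\dd\tau<\infty$ and \eqref{SDE} holds with $Y_t$ in place of $X^x_{s,t}$. It is \emph{strong} if it is adapted to the completed filtration of $(W_t-W_s)_{t\ge s}$.

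\begin{theorem}[{\cite[Theorem 1.1]{RZ21}}]\label{Main}
Let $d\ge3$, and suppose that either
\begin{enumerate}[(a)]
\item $b\in C([0,T];L^d)$, in which case we put $(p_1,q_1)=(d,\infty)$; or
\item \eqref{LPS} holds with $p_1,q_1\in(2,\infty)$.
\end{enumerate}
Then there is a continuous random field $(X^x_{s,t})$ such that every $X^x_{s,\cdot}$ is a strong solution of \eqref{SDE}, and for all $p,q\in(1,\infty)$ with $d/p+2/q<2$,
\begin{equation}\label{Krylov}
\sup_{x\in\R^d}\bE\int_s^T|f(t,X^x_{s,t})|\dd t\le C\sup_{z\in\R^d}\|f\mathbf 1_{B_1(z)}\|_{L^q([s,T];L^p)},
\end{equation}
with $C$ independent of $s$ and of the Borel function $f$. Pathwise uniqueness holds among the weak solutions that obey these estimates. In addition:
\begin{enumerate}[(1)]
\item each $x\mapsto X^x_{s,t}$ is almost surely weakly differentiable, and for every $r\ge1$,
\begin{equation}\label{Grad}
\sup_{z\in\R^d,\ 0\le s\le t\le T}\ \int_{B_1(z)}\bE|\nabla X^x_{s,t}-\rI|^r\dd x<\infty;
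\end{equation}
\item for $r>d$, $\beta\in(0,\frac12]$ and $R>0$ there is a constant $C$ such that
\begin{equation}\label{Holder}
\bE|X^{x_1}_{s_1,t_1}-X^{x_2}_{s_2,t_2}|^r\le C\big(|x_1-x_2|^{r-d}+|s_1-s_2|^{\beta(r-d)}+|t_1-t_2|^{\beta r}\big)
\end{equation}
whenever $x_i\in B_R$ and $0\le s_i\le t_i\le T$, $i=1,2$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item In \cite{RZ21}, estimate \eqref{Holder} is stated for $\beta<\frac12$.
\item For uniqueness we only need the competing solutions to satisfy \eqref{Krylov}, at the given starting point, for one pair $(p,q)$ with $p<p_1$ and $q<q_1$.
\item The space in (a) cannot be enlarged to $\mL^d_\infty(T)$, even for divergence-free drifts, by a counterexample of Luo and Zhao \cite{LZ26}.
\end{enumerate}
\end{remark}

\subsection{Motivation and earlier results}
Condition \eqref{LPS} is the borderline allowed by Brownian scaling. It is also a classical regularity criterion for the Navier--Stokes equations, whose stochastic Lagrangian formulation \cite{CI08} involves the gradient of the flow of \eqref{SDE}.

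Strong well-posedness is due to Zvonkin \cite{Zvo74} and Veretennikov \cite{Ver80} for bounded drifts, and to Krylov and R\"ockner \cite{KR05} when $d/p_1+2/q_1<1$. In the critical case, Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM19} treated almost every starting point, as well as diffuse initial laws. Two methods have since been used to reach every starting point.

The first is Krylov's analysis of the Wiener chaos expansion of a weak solution. It was carried out for time independent $b\in L^d$ in \cite{Kry21}, and for time dependent Morrey coefficients in \cite{Kry22}.

The second is that of \cite{RZ21}. There, parabolic estimates in mixed-norm Sobolev spaces control iterated integrals of $\nabla b$, and through them the spatial and Malliavin derivatives of approximate solutions. A compactness criterion on Wiener space gives existence. Uniqueness comes from the weak theory \cite{RZ23} and Cherny's theorem \cite{Che02}. Kinzebulatov and Madou \cite{KM23} replaced the parabolic estimates by energy estimates; see also \cite{BK26}.

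The simplest version of the second method that we know is the recent one of Luo and Zhao \cite{LZ26}. Following \cite{BFGM19}, they dispense with iterated integrals and estimate a closed system for the tensor moments of the Jacobian. They then use gradient estimates for the Kolmogorov equation, estimates for Malliavin derivatives, a compactness criterion, uniqueness in law and Cherny's argument. Their work, like Krylov's, also covers variable diffusion coefficients, which we do not consider.

\subsection{Approach and structure}
From that list we keep only the moment estimate for the Jacobian. Let $X^n$ be the flow of a smooth drift $b_n$, and let $Y$ be any solution with drift $c$ starting from $(s,x)$. Then, path by path,
\begin{equation}\label{AG}
Y_t-X^n_{s,t}(x)=\int_s^t\nabla X^n_{\tau,t}(Y_\tau)\,(c-b_n)(\tau,Y_\tau)\dd\tau .
\end{equation}
The field $\nabla X^n_{\tau,t}$ is independent of $Y_\tau$, so after taking absolute values and expectations it may be replaced by the deterministic function $\bE|\nabla X^n_{\tau,t}(\cdot)|$. We have no uniform pointwise bound on this function, but we do have bounds in $L^r_{loc}$ for every finite $r$. These suffice, because \eqref{Krylov} allows $d/p+2/q<2$, whereas the drift has $d/p_1+2/q_1=1$. The outcome is
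\[
\bE|Y_t-X^n_{s,t}(x)|\le C\|c-b_n\|_{\mL^{p_1}_{q_1}(T)} .
\]
With $c=b_k$ this says that $(X^n)$ is a Cauchy sequence, and with $c=b$ it gives uniqueness. Estimate \eqref{Krylov} itself comes from the same energy inequality as the Jacobian bound, applied to the square of the density.

The ingredients have earlier sources. Identity \eqref{AG} is the Alekseev--Gr\"obner formula \cite{Ale61,Gro60}; see \cite{HHJM24} for a stochastic version. Proving uniqueness by composing a solution with a flow is the idea of \cite{Sha16}. The duality argument of \cite{BFGM19}, which gives uniqueness for diffuse initial laws, is a close relative at the level of transport equations. The Jacobian estimate is the one of \cite{BFGM19,LZ26}, and the density estimate is Nash's argument \cite{Nas58}, used for form-bounded drifts in \cite{KS21}. The deduction of \eqref{Holder} and the passage to the limit in the equation follow \cite{RZ21}. Our contribution is to combine \eqref{AG} with conditioning and \eqref{Krylov}, which reaches every starting point and yields existence as well as uniqueness. We have not found this argument in the literature on critical drifts.

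Section \ref{S2} contains the energy inequality, and Section \ref{S3} the comparison formula. Uniform estimates for smooth drifts are proved in Section \ref{S4}, and Theorem \ref{Main} in Section \ref{S5}. Section \ref{S6} concerns dependence on the drift. Only textbook results are used without proof.

\subsection{Notations}
\begin{itemize}
\item $(\nabla X)_{ij}=\p_jX^i$, and $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor.
\item $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $\|\cdot\|_*$ is the norm of $\mL^{p_1}_{q_1}(T)$.
\item $\|f\|_{\tL^p_q(s,t)}:=\sup_z\|f\mathbf 1_{B_1(z)}\|_{L^q([s,t];L^p)}$.
\item $\phi_x(y):=(1+|y-x|)^{d+1}$.
\item Constants $C$ may depend on $d$, $T$, the exponents involved and the sequence $(b_n)$ fixed below. They do not depend on the index $n$, on times or on points.
\end{itemize}

\section{Two auxiliary analytic results}\label{S2}

Smooth fields with compact support in $[0,T]\times\R^d$ are dense in $C([0,T];L^d)$, and in $\mL^{p_1}_{q_1}(T)$ when $p_1,q_1<\infty$. Fix a sequence $(b_n)$ of such fields with $\|b_n-b\|_*\to0$.

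\subsection{A form bound}
The following standard lemma is the only place where cases (a) and (b) are treated separately.

\begin{lemma}\label{Form}
For every $\delta>0$ there are continuous functions $g_n\ge0$ on $[0,T]$, with $\sup_n\int_0^Tg_n<\infty$, such that
\[
\|b_n(t)\varphi\|_2^2\le\delta\|\nabla\varphi\|_2^2+g_n(t)\|\varphi\|_2^2,\qquad \varphi\in H^1(\R^d),\quad t\in[0,T].
\]
\end{lemma}

\begin{proof}
For $f\in L^{p_1}$, the H\"older and Gagliardo--Nirenberg--Sobolev inequalities give
\begin{equation}\label{GN}
\|f\varphi\|_2\le\|f\|_{p_1}\|\varphi\|_{2p_1/(p_1-2)}\le C\|f\|_{p_1}\|\nabla\varphi\|_2^{d/p_1}\|\varphi\|_2^{1-d/p_1}.
\end{equation}
\textbf{Case (a).} Write $b_n=(b_n-b_{n\wedge k})+b_{n\wedge k}$. By \eqref{GN},
\[
\|b_n(t)\varphi\|_2\le C\sup_{j\ge k}\|b_j-b_k\|_*\,\|\nabla\varphi\|_2+\max_{j\le k}\sup|b_j|\,\|\varphi\|_2 .
\]
Choosing $k$ large gives the claim with a constant $g_n$ that is independent of $n$.

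\noindent\textbf{Case (b).} Square \eqref{GN} and use Young's inequality with the conjugate exponents $p_1/d$ and $q_1/2$. This gives the claim with $g_n(t)=C_\delta\|b_n(t)\|_{p_1}^{q_1}$.
\end{proof}

\subsection{The energy inequality}
Let $H$ be a finite-dimensional Euclidean space, let $A$ be a linear map from $\R^{d\times d}$ to the linear operators on $H$, and let $\epsilon\in\{1,-1\}$. For $v:\R^d\to H$ put
\begin{equation}\label{L}
\cL_tv:=\tfrac12\Delta v+\epsilon\, b_n(t)\cdot\nabla v+A(\nabla b_n(t))v .
\end{equation}

\begin{lemma}\label{Energy}
There are continuous functions $G_n\ge0$, with $\sup_n\int_0^TG_n<\infty$, for which the following holds. If $w>0$ and $v$ are smooth, $|\nabla w|\le w$, and $wv,\ w\nabla v,\ w\nabla^2v\in L^2$, then
\[
2\int_{\R^d} w^2\langle v,\cL_tv\rangle\le-\tfrac12\|w\nabla v\|_2^2+G_n(t)\|wv\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $A(\nabla b_n)=\sum_{i,j}\p_jb_n^i\,A_{ij}$ with constant operators $A_{ij}$. Integration by parts gives
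\begin{align*}
\int w^2\langle v,\Delta v\rangle&\le-\|w\nabla v\|_2^2+2\int w^2|v||\nabla v|,\\
\int w^2\,\p_jb_n^i\,\langle v,A_{ij}v\rangle&=-\int b_n^i\,\p_j\big(w^2\langle v,A_{ij}v\rangle\big).
\end{align*}
No derivative of $b_n$ remains. Hence, with $K$ and $K'$ depending only on $d$ and $A$,
\begin{align*}
2\int w^2\langle v,\cL_tv\rangle
&\le-\|w\nabla v\|_2^2+K\int w^2(1+|b_n|)\,|v|\,(|v|+|\nabla v|)\\
&\le-\tfrac34\|w\nabla v\|_2^2+K'\big\||b_n|wv\big\|_2^2+K'\|wv\|_2^2 .
\end{align*}
Apply Lemma \ref{Form} with $\delta=1/(8K')$ to the components of $wv$, and use
\[
\|\nabla(wv)\|_2^2\le2\|w\nabla v\|_2^2+2\|wv\|_2^2 .
\]
The claim follows with $G_n=K'(1+g_n)+\frac14$.
\end{proof}

\section{Comparison formula for solutions}\label{S3}

We recall the pathwise construction of the flow with drift $b_n$. For a fixed path of $W$, let $\Phi_{s,t}$ be the flow of the ordinary differential equation $\dot z=b_n(t,z+W_t)$. The right-hand side and all its $z$-derivatives are bounded and continuous. So $\Phi_{s,t}$ is a smooth diffeomorphism, and $(s,z)\mapsto\Phi_{s,t}(z)$ is of class $C^1$. Differentiating $\Phi_{\tau,t}\circ\Phi_{s,\tau}=\Phi_{s,t}$ in $\tau$ gives
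\begin{equation}\label{Back}
\p_\tau\Phi_{\tau,t}(z)+\nabla\Phi_{\tau,t}(z)\,b_n(\tau,z+W_\tau)=0 .
\end{equation}
The solution of \eqref{SDE} with drift $b_n$ is
\[
X^n_{s,t}(x):=\Phi_{s,t}(x-W_s)+W_t .
\]
It satisfies $X^n_{s,t}=X^n_{\tau,t}\circ X^n_{s,\tau}$ for $s\le\tau\le t$. The map $X^n_{s,t}$ is a function of $(W_\tau-W_s)_{s\le\tau\le t}$, so it is independent of $\sF_s$. Its spatial derivatives of each order $\ge1$, and those of its inverse, are continuous in $(s,t,x)$ and have deterministic bounds. These bounds depend on $n$, and serve only to justify the calculations.

\begin{lemma}\label{Compare}
Let $Y$ be a weak solution of \eqref{SDE} starting from $(s,x)$, with a Borel drift $c$ in place of $b$, and let $X^n$ be driven by the same Brownian motion. Fix $t\in[s,T]$ and put $h_n(\tau,y):=\bE|\nabla X^n_{\tau,t}(y)|$. Then
\[
\bE|Y_t-X^n_{s,t}(x)|\le\bE\int_s^t\big(h_n\,|c-b_n|\big)(\tau,Y_\tau)\dd\tau .
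\]
\end{lemma}

\begin{proof}
Almost surely, $Z:=Y-W$ is absolutely continuous, with $\dot Z_\tau=c(\tau,Y_\tau)$. Thus $\tau\mapsto\Phi_{\tau,t}(Z_\tau)$ is absolutely continuous, and by \eqref{Back}, for almost every $\tau$,
\[
\frac{\mathrm d}{\mathrm d\tau}\Phi_{\tau,t}(Z_\tau)=\nabla\Phi_{\tau,t}(Z_\tau)\,(c-b_n)(\tau,Y_\tau)=\nabla X^n_{\tau,t}(Y_\tau)\,(c-b_n)(\tau,Y_\tau).
\]
Its values at $\tau=t$ and $\tau=s$ are $Y_t-W_t$ and $X^n_{s,t}(x)-W_t$. This proves \eqref{AG}. Since $Y_\tau$ is $\sF_\tau$-measurable and the field $\nabla X^n_{\tau,t}$ is independent of $\sF_\tau$,
\[
\bE\big(|\nabla X^n_{\tau,t}(Y_\tau)|\,\big|\,\sF_\tau\big)=h_n(\tau,Y_\tau).
\]
Take absolute values and expectations in \eqref{AG}, and use Tonelli's theorem.
\end{proof}

\section{Estimates for regular drifts}\label{S4}

In this section we write $X_{s,t}(x)$ for $X^n_{s,t}(x)$. Our goal is the following.

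\begin{proposition}\label{Key}
The following estimates hold uniformly in $n$.
\begin{enumerate}[(i)]
\item For $r\ge1$, $z\in\R^d$ and $s\le t$,
\begin{equation}\label{Jac}
\int_{B_1(z)}\bE|\nabla X_{s,t}(x)|^r\dd x\le C .
\end{equation}
\item The field $X$ satisfies \eqref{Holder}.
\item For $p\in(\frac43,\infty)$, $s<t$ and Borel $f\ge0$,
\begin{equation}\label{Local}
\bE f(X_{s,t}(x))\le C(t-s)^{-\frac d{2p}}\|f/\phi_x\|_p .
\end{equation}
Moreover, \eqref{Local} implies \eqref{Krylov} for all $p,q\in(1,\infty)$ with $d/p+2/q<2$.
\end{enumerate}
\end{proposition}

We first prove \eqref{Local} without the weight. Note that an inequality such as \eqref{Local} or \eqref{Heat} need only be checked for $0\le f\in C_c(\R^d)$. Indeed, the Riesz representation theorem then shows that the law in question has a density satisfying the dual bound, so the inequality holds for all Borel $f\ge0$.

\begin{lemma}\label{Nash}
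For $p\in[\frac43,\infty)$, $s<t$ and Borel $f\ge0$,
\begin{equation}\label{Heat}
\bE f(X_{s,t}(x))\le C(t-s)^{-\frac d{2p}}\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_s\in C_c^\infty(\R^d)$ be a probability density. The solution with initial density $\rho_s$ at time $s$ has, at time $t$, the density
\[
\rho_t=\bE\big[(\rho_s\circ X_{s,t}^{-1})\det\nabla X_{s,t}^{-1}\big].
\]
This is a Schwartz function, uniformly in $t$, and by It\^o's formula $\p_t\rho=\frac12\Delta\rho-\dv(b_n\rho)$. Therefore $v:=\rho^2\ge0$ satisfies
\[
\p_tv=\tfrac12\Delta v-b_n\cdot\nabla v-2(\dv b_n)v-|\nabla\rho|^2\le\cL_tv,
\]
where $\cL_t$ is the operator \eqref{L} with $H=\R$, $\epsilon=-1$ and $A(B)=-2\operatorname{tr}B$. Put $y(t):=\|v(t)\|_2^2=\|\rho_t\|_4^4$. Lemma \ref{Energy} with $w=1$ gives
\[
y'\le-\tfrac12\|\nabla v\|_2^2+G_ny .
\]
By H\"older's inequality, $\|v\|_1=\|\rho\|_2^2\le\|\rho\|_1^{2/3}\|\rho\|_4^{4/3}=y^{1/3}$. Nash's inequality
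\[
\|v\|_2^{2+4/d}\le C\|\nabla v\|_2^2\|v\|_1^{4/d}
\]
therefore yields $\frac12\|\nabla v\|_2^2\ge\kappa y^{1+\alpha}$, with $\alpha=\frac2{3d}$ and $\kappa=\kappa(d)>0$. So $\bar y(t):=y(t)\exp(-\int_s^tG_n)$ satisfies $\bar y'\le-\kappa\bar y^{1+\alpha}$, that is, $(\bar y^{-\alpha})'\ge\alpha\kappa$. Integrating, we get
\[
\|\rho_t\|_4\le C(t-s)^{-3d/8},
\]
with $C$ independent of $\rho_s$. For $0\le f\in C_c$ it follows that
\[
\int\bE f(X_{s,t}(x'))\,\rho_s(x')\dd x'=\int f\rho_t\le C(t-s)^{-3d/8}\|f\|_{4/3}.
\]
Letting $\rho_s$ converge to the Dirac mass at $x$ proves \eqref{Heat} for $p=\frac43$. For larger $p$, apply this case to $f^{3p/4}$ and use Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
\textbf{(i)} It is enough to treat an even integer $r=m$. Put $J_{s,t}:=\nabla X_{s,t}$, so that
\[
\p_tJ_{s,t}(x)=\nabla b_n(t,X_{s,t}(x))\,J_{s,t}(x),\qquad J_{s,s}=\rI .
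\]
The Kronecker power $J_{s,t}^{\otimes m}$ is a $d^m\times d^m$ matrix, and
\[
\p_tJ_{s,t}^{\otimes m}=\Gamma\big(\nabla b_n(t,X_{s,t})\big)J_{s,t}^{\otimes m},\qquad
\Gamma(B):=\sum_{k=1}^m\rI^{\otimes(k-1)}\otimes B\otimes\rI^{\otimes(m-k)} .
\]
Let $\cL_t$ be the operator \eqref{L} with $H=\R^{d^m\times d^m}$, $\epsilon=1$ and $A(B)U=U\Gamma(B)$. Fix $t$ and set
\[
V(s,x):=\bE\big[J_{s,t}(x)^{\otimes m}\big].
\]
This function and its spatial derivatives are bounded and continuous.

For $s<u\le t$ we have $J_{s,t}(x)=J_{u,t}(X_{s,u}(x))J_{s,u}(x)$. By independence, and then by It\^o's formula for the function $V(u,\cdot)$,
\begin{align*}
V(s,x)&=\bE\big[V(u,X_{s,u}(x))\,J_{s,u}(x)^{\otimes m}\big]\\
&=V(u,x)+\bE\int_s^u\big(\cL_\tau V(u,\cdot)\big)(X_{s,\tau}(x))\,J_{s,\tau}(x)^{\otimes m}\dd\tau .
\end{align*}
Dividing by $u-s$ and letting $u-s\to0$, we obtain
\[
-\p_sV=\cL_sV,\qquad V(t,\cdot)=\rI^{\otimes m}.
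\]
Lemma \ref{Energy} with $w(x)=\exp(-\sqrt{1+|x-z|^2})$ now gives
\[
-\frac{\mathrm d}{\mathrm ds}\|wV(s)\|_2^2\le G_n(s)\|wV(s)\|_2^2 ,
\]
so $\|wV(s)\|_2\le C$ by Gr\"onwall's inequality. The entries of $V$ include all the numbers $\bE(\p_jX^i_{s,t})^m$. As $m$ is even, $\bE|J_{s,t}(x)|^m\le C|V(s,x)|$, and \eqref{Jac} follows from the Cauchy--Schwarz inequality.

\smallskip\noindent\textbf{(ii)} It is enough to treat $\beta=\frac12$. Put $F(\tau):=|b_n(\tau,X_{s,\tau}(x))|$. For $s\le u\le t$, the flow property, \eqref{Heat} with $p=p_1$, and H\"older's inequality give
\[
\bE\Big(\int_u^tF(\tau)\dd\tau\,\Big|\,\sF_u\Big)\le C\int_u^t(\tau-u)^{-\frac d{2p_1}}\|b_n(\tau)\|_{p_1}\dd\tau\le C(t-u)^{1/2},
\]
because $1-\frac1{q_1}-\frac d{2p_1}=\frac12$. We now use Khas'minskii's argument \cite{Kha59}. Conditioning in turn on $\sF_{\tau_{m-1}},\dots,\sF_{\tau_1},\sF_u$, we find for every integer $m\ge1$ that
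\[
\bE\Big(\int_u^tF\Big)^m=m!\,\bE\int_{u\le\tau_1\le\dots\le\tau_m\le t}F(\tau_1)\cdots F(\tau_m)\dd\tau_1\cdots\mathrm d\tau_m\le m!\,C^m(t-u)^{m/2}.
\]
Adding the Brownian increment, we obtain
\begin{equation}\label{Time}
\bE|X_{s,t}(x)-X_{s,u}(x)|^r\le C(t-u)^{r/2}\qquad\text{for all }r>0 .
\end{equation}

Now let $r>d$. We claim that for all $x,y\in\R^d$,
\begin{equation}\label{Space}
\bE|X_{s,t}(x)-X_{s,t}(y)|^r\le C\big(|x-y|^{r-d}+|x-y|^r\big).
\end{equation}
For $|x-y|\le1$ this follows from \eqref{Jac} and Morrey's inequality
\[
|\varphi(x)-\varphi(y)|^r\le C|x-y|^{r-d}\int_{B_1(z)}|\nabla\varphi|^r,\qquad x,y\in B_1(z).
\]
For $|x-y|>1$ it follows from \eqref{Time} with $u=s$.

Finally, let $s\le u\le t$ and $\xi:=X_{s,u}(x)$. Then $X_{s,t}(x)=X_{u,t}(\xi)$, and $\xi$ is independent of $X_{u,t}$. By \eqref{Space} and \eqref{Time},
\begin{equation}\label{Start}
\bE|X_{s,t}(x)-X_{u,t}(x)|^r\le C\,\bE\big(|\xi-x|^{r-d}+|\xi-x|^r\big)\le C(u-s)^{(r-d)/2}.
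\end{equation}
To get \eqref{Holder}, assume that $s_1\le s_2$. Change first $t_1$ to $t_2$, then $s_1$ to $s_2$, and then $x_1$ to $x_2$, using \eqref{Time}, \eqref{Start} and \eqref{Space} in that order.

\smallskip\noindent\textbf{(iii)} Put $a:=3p/4>1$, $a':=a/(a-1)$ and $\xi:=X_{s,t}(x)$. By \eqref{Time}, all moments of $\phi_x(\xi)$ are uniformly bounded. H\"older's inequality and the case $p=\frac43$ of \eqref{Heat} give
\[
\bE f(\xi)\le\big[\bE(f/\phi_x)^a(\xi)\big]^{1/a}\big[\bE\phi_x^{a'}(\xi)\big]^{1/a'}\le C(t-s)^{-\frac d{2p}}\|f/\phi_x\|_p ,
\]
which is \eqref{Local}.

Suppose that $d/p+2/q<2$. Then $p>\frac d2>\frac43$, and $(t-s)^{-d/(2p)}$ belongs to $L^{q/(q-1)}(s,T)$. Hence \eqref{Local} implies
\[
\bE\int_s^T|f(t,X_{s,t}(x))|\dd t\le C\|f/\phi_x\|_{L^q([s,T];L^p)}\le C\|f\|_{\tL^p_q(s,T)} .
\]
For the last step, cover $\R^d$ by the unit balls centred at the points of $x+d^{-1/2}\mathbb Z^d$ and use the triangle inequality. The suprema of $1/\phi_x$ over these balls have a finite sum that depends only on $d$.
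\end{proof}

\section{Proof of the main result}\label{S5}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $p\in(1,p_1)$ and $q\in(1,q_1)$ with $d/p+2/q<2$. Such a pair exists because $d/p_1+2/q_1=1$.

\smallskip\noindent\emph{Step 1: the comparison estimate.} Let $Y$ be a weak solution starting from $(s,x)$, with drift $c\in\mL^{p_1}_{q_1}(T)$, and suppose that
\begin{equation}\label{KY}
\bE\int_s^T|f(\tau,Y_\tau)|\dd\tau\le K\|f\|_{\tL^p_q(s,T)}\qquad\text{for all Borel }f .
\end{equation}
Define $r\in(1,\infty)$ by $1/p=1/r+1/p_1$. By \eqref{Jac} and Jensen's inequality, the function $h_n$ of Lemma \ref{Compare} satisfies $\|h_n(\tau)\|_{L^r(B_1(z))}\le C$ for all $\tau$ and $z$. Lemma \ref{Compare}, \eqref{KY} and H\"older's inequality then give, for every $t\in[s,T]$,
\begin{equation}\label{Stab}
\bE|Y_t-X^n_{s,t}(x)|\le K\big\|h_n\,|c-b_n|\big\|_{\tL^p_q(s,t)}\le CK\|c-b_n\|_* .
\end{equation}

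\noindent\emph{Step 2: uniqueness.} Take $c=b$ in \eqref{Stab}. Every weak solution $Y$ of \eqref{SDE} that satisfies \eqref{KY} has $Y_t=\lim_nX^n_{s,t}(x)$ in $L^1(\Omega)$. So two such solutions with the same Brownian motion and the same starting point agree almost surely at each time. By continuity they are indistinguishable.

\smallskip\noindent\emph{Step 3: construction of the field.} By Proposition \ref{Key}(iii), the process $Y=X^k_{s,\cdot}(x)$ satisfies \eqref{KY} with $K$ independent of $k$, $s$ and $x$. Taking $c=b_k$ in \eqref{Stab}, we get
\[
\sup_{s,t,x}\bE|X^k_{s,t}(x)-X^n_{s,t}(x)|\le C\|b_k-b_n\|_* .
\]
Thus $X^n_{s,t}(x)$ converges in $L^1(\Omega)$, uniformly in $(s,t,x)$. The limit $X^x_{s,t}$ is measurable with respect to the completion of $\sigma(W_\tau-W_s:s\le\tau\le t)$.

By Fatou's lemma, the limit satisfies \eqref{Holder}. Since $r$ is arbitrarily large there, the Kolmogorov--Chentsov theorem provides a version that is continuous in $(s,t,x)$, and we use this version. Estimate \eqref{Local} passes to the limit for $0\le f\in C_c$, and hence for all Borel $f\ge0$. So the limit satisfies \eqref{Krylov} for the full range of exponents.

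For $r>1$, the gradients $\nabla X^n_{s,t}$ are bounded in $L^r(\Omega\times B_1(z))$ by \eqref{Jac}, while $X^n_{s,t}$ converges in $L^1(\Omega\times B_1(z))$. Any weak limit of the gradients is therefore almost surely the weak gradient of $x\mapsto X^x_{s,t}$. Lower semicontinuity of the norm gives \eqref{Grad} for $r>1$, and hence also for $r=1$.

\smallskip\noindent\emph{Step 4: the equation.} Both $X^n$ and $X$ satisfy \eqref{Krylov}, and $\|f\|_{\tL^p_q(s,T)}\le C\|f\|_*$. In particular, $\bE\int_s^T|b(\tau,X^x_{s,\tau})|\dd\tau<\infty$. Inserting $b_k$, we also find that
\begin{align*}
&\bE\int_s^T\big|b_n(\tau,X^n_{s,\tau}(x))-b(\tau,X^x_{s,\tau})\big|\dd\tau\\
&\qquad\le C\|b_n-b_k\|_*+\sup|\nabla b_k|\int_s^T\bE|X^n_{s,\tau}(x)-X^x_{s,\tau}|\dd\tau+C\|b_k-b\|_* .
\end{align*}
Letting $n\to\infty$ and then $k\to\infty$ shows that the left-hand side tends to zero. We may thus pass to the limit in the equation for $X^n$. So \eqref{SDE} holds almost surely for each $t$, and by continuity for all $t$ simultaneously. Hence $X^x_{s,\cdot}$ is a strong solution.
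\end{proof}

\section{Application}\label{S6}

The proof also measures how the solution depends on the drift. For estimates of this type in the subcritical case, see Galeati and Ling \cite{GL22}.

\begin{theorem}
Let $d\ge3$, and let $b$ and $\tilde b$ satisfy condition (b) of Theorem \ref{Main} with the same exponents and with $\|b\|_*,\|\tilde b\|_*\le M$. Let $X$ and $\widetilde X$ be the corresponding fields, driven by the same Brownian motion. Then
\[
\sup_{x\in\R^d,\ 0\le s\le t\le T}\bE|X^x_{s,t}-\widetilde X^x_{s,t}|\le C\|b-\tilde b\|_*,
\]
where $C$ depends only on $d$, $p_1$, $T$ and $M$.
\end{theorem}

\begin{proof}
Choose the approximations of both drifts with norms at most $M+1$. In case (b) of Lemma \ref{Form}, $\int_0^Tg_n\le C_\delta(M+1)^{q_1}$. So all constants in Sections \ref{S4} and \ref{S5} depend on the drifts only through $M$. Apply \eqref{Stab} with $Y=\widetilde X^x_{s,\cdot}$ and $c=\tilde b$, and let $n\to\infty$.
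\end{proof}

\end{document}
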